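\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\M}{\mathfrak M}\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\W}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\diag}{diag}

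\begin{document}

\title[Components of the Emerton--Gee stack for $\GL_n$]{Presentations, smoothness and global functions for components of the Emerton--Gee stack for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>2$ and let $K/\Q_p$ be unramified. For every $n$, and among all Serre weights, we determine which components of the reduced Emerton--Gee stack for $\GL_n$ are isomorphic to the quotient stack familiar from Fontaine--Laffaille theory. For non-Steinberg weights in the closure of the lowest alcove, we decide smoothness and compute the ring of global functions, also on the singular components. This ring need not be noetherian. No genericity is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p>2$, let $K/\Q_p$ be unramified of degree $f$, and put $\F=\overline{\F}_p$. Let $\X_n$ be the stack of rank $n$ \'etale $(\varphi,\Gamma)$-modules of \cite{EG23}, taken over $\F$. Its points are the $n$-dimensional mod $p$ representations of $G_K$, and its reduced substack has one irreducible component $\X(\sigma)$ for each Serre weight $\sigma$.

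For $n=2$, Guzman, Kansal, Kountouridis, Savoie and Wang \cite{GKKSW} proved three things for $\sigma$ outside an explicit list: $\X(\sigma)$ is smooth, it is a quotient of $\GL_2\times\SL_2^{f-1}$ by a solvable group, and its ring of functions is $\F[x,y^{\pm1}]$. Kansal and Savoie \cite{KS} then found, for $p>3$, exactly which rank two components are smooth and which are normal.

For larger $n$, the corresponding results concern generic weights. Moduli of Fontaine--Laffaille modules are studied in \cite{LLMPQ}, and generic components are described by local models in \cite{LLLM}. The ring of functions on a sufficiently generic component is $\cH=\F[x_1,\dots,x_{n-1},x_n^{\pm1}]$, by \cite{HJKLW} and \cite{Lee}. Lee also embeds $\cO(\X(\sigma))$ in $\cH$, viewed as the Hecke algebra of $\sigma$, for every non-Steinberg $\sigma$. We extend all three assertions of \cite{GKKSW} to $\GL_n$ without genericity, and give exact conditions for each in the ranges stated below.

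\subsection{Main result}
Let $n\ge2$. Index the embeddings $\kappa_j$ of the residue field in $\F$ by $\J=\Z/f\Z$, with $\kappa_{j+1}^p=\kappa_j$. List the highest weight of $\sigma$ at $\kappa_j$ in increasing order and add $(0,1,\dots,n-1)$. This gives the \emph{type} $a=(a_j)_j$ of $\sigma$, where $a_j=(a_{j,1}<\dots<a_{j,n})$. Its \emph{gaps} $a_{j,i+1}-a_{j,i}$ lie in $[1,p]$. The weight is \emph{non-Steinberg} if there is no $i$ whose gap is $p$ for all $j$.

Put $h_j=a_{j,n}-a_{j,1}$. We call $\sigma$, or $a$, \emph{bounded} if $h_j\le p$ for all $j$. This says that $\sigma$ lies in the closure of the lowest alcove, and it is automatic for $n=2$. Borrowing a term from \cite{GKKSW}, we say that a bounded weight faces an \emph{obstruction} if one of the following holds.
\begin{itemize}
\item[(O1)] $h_j=p-1$ for all $j$.
\item[(O2)] For some $j$ and some $m\ge1$, the tuple $a_j$ has a gap equal to $1$ and $(h_{j+1},\dots,h_{j+m})=(p-1,\dots,p-1,p)$.
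\item[(O3)] $h_j=p$ for all $j$.
\end{itemize}

Let $B=TU\subset\GL_n$ be the lower triangular Borel subgroup, and $d:B\to T$ the projection. Set
\[
\cF_n=[\GL_n^{\J}/B^{\J}],\qquad (b\cdot g)_j=b_j\,g_j\,d(b_{j-1})^{-1}.
\]
Normalizing $f-1$ of the determinants gives
\[
\cF_n\cong\bigl[(\GL_n\times\SL_n^{f-1})/(\Gm^{(n-1)f+1}\ltimes U^f)\bigr],
\]
which for $n=2$ is the quotient in \cite{GKKSW}.

\begin{thmA}
For an arbitrary Serre weight $\sigma$, the following are equivalent.
\begin{enumerate}
\item $\X(\sigma)$ is isomorphic to $\cF_n$.
\item $\sigma$ is bounded and non-Steinberg, and $\X(\sigma)$ is smooth.
\item $\sigma$ is bounded and faces none of the three obstructions.
\end{enumerate}
\end{thmA}

The ring $\cH$ has the basis $x_\mu=\prod_i x_i^{\mu_i-\mu_{i+1}}$, indexed by integers $\mu_1\ge\dots\ge\mu_n$, with $\mu_{n+1}=0$. Let
\[
P_j=\{(k,l): a_{j,l}-a_{j,k}=p-1\}.
\]
Call $\mu$ \emph{forbidden} if there are integers $c>c'$ such that every $P_j$ contains a pair $(k,l)$ with $(\mu_k,\mu_l)=(c,c')$.

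\begin{thmB}
Let $\sigma$ be bounded and non-Steinberg. Then $\cO(\X(\sigma))$ is isomorphic to the subring of $\cH$ spanned by the $x_\mu$ with $\mu$ not forbidden. It is all of $\cH$ whenever $\X(\sigma)$ is smooth.
\end{thmB}

For $n=2$ and $p>3$, the equivalence of (2) and (3) is due to \cite{KS}. For $n=2$, condition (O3) only says that $\sigma$ is Steinberg, but for $n\ge3$ it is a further source of singularities. For unbounded weights we prove that the presentation fails. We do not decide smoothness or compute the functions for those weights.

\subsection{Outline of the article}
In Section~\ref{sec:BK} we write a stack of Breuil--Kisin modules as a quotient of a scheme, and in Section~\ref{sec:pass} we add a Galois action and map the result onto $\X(\sigma)$. The shape of these modules comes from Gee--Liu--Savitt \cite{GLS}. Bartlett \cite{Bar} studied moduli of such modules with a similar Galois condition, over deformation rings of cyclotomic-free representations. We need to work without that hypothesis.

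Section~\ref{sec:sing} detects singularities by taking fixed points of involutions, which reduces us to rank two. Section~\ref{sec:fun} constructs functions as traces of Frobenius on lattices that descend to $\X(\sigma)$. Section~\ref{sec:unb} excludes unbounded weights, and Section~\ref{sec:concl} assembles the proofs.

\subsection{Notation and conventions}
A \emph{point} means an $\F$-point. All our constructions are defined over a finite field, and coefficient rings $A$ are of finite type over such a field, which we enlarge freely. A bar denotes reduction modulo $u$. We write $E_{kl}$ for the matrix units and $\Delta_i$ for the upper left $i\times i$ minor.

\subsubsection{\'Etale $\varphi$-modules}
Let $K_\infty=K(p^{1/p^\infty})$. An \'etale $\varphi$-module consists of finite projective $A(\!(u)\!)$-modules $M_j$ and maps $\varphi:M_{j-1}\to M_j$ that are $A$-linear, are semilinear for $u\mapsto u^p$, and have bijective linearization. Let $\mathcal R_n$ be the stack of those of rank $n$. We use the covariant correspondence with representations of $G_{K_\infty}$. Irreducible representations of $G_K$ over $\F$ are tame, so they are determined by their $\varphi$-modules. Lattices are finite projective over $A[\![u]\!]$, and $\varphi^*\Lambda$ is the lattice spanned by $\varphi(\Lambda)$.

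For $c\in\Z^{\J}$ and $t\in\F^\times$, let $\chi(c,t)$ be the character whose Frobenius maps are $t'_ju^{c_j}$, with $\prod_jt'_j=t$. Its restriction to inertia is equivalent to the datum of its \emph{class}
\[
[c]=\textstyle\sum_jc_jp^{-j}\in\Z/(p^f-1).
\]
Put $a^{(i)}=(a_{j,i})_j$. We call $t\in T$ \emph{general} if no ratio of two of the characters $\chi(a^{(i)},t_i)$ is trivial or cyclotomic. We also write $\X(a)$ for $\X(\sigma)$.

\subsubsection{Results we use}
Other labellings of the components differ from the one in (F2) by duality and a twist, which does not affect the theorems.
\begin{itemize}
\item[(F1)] The diagonal of $\X_n$ is affine of finite presentation. The stack $\X_{n,\mathrm{red}}$ is algebraic, of finite type and of pure dimension $f\binom n2$. The closure of a point contains its semisimplification. Each component of $\X_{1,\mathrm{red}}$ is a stack $[\Gm/\Gm]$ of unramified twists of one character. See \cite{EG23}.
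\item[(F2)] On a dense open substack of $\X(a)$, each point has a unique full flag, whose graded pieces, starting with the subobject, are $\chi(a^{(1)},t_1),\dots,\chi(a^{(n)},t_n)$. The resulting map $t$ to $T$ is dominant exactly when $\sigma$ is non-Steinberg \cite[\S5.5, Thm.~6.5.1]{EG23}.
\item[(F3)] Let $\mathbf C^\flat$ be the tilt of the completion of $\overline K$, and $\mathbf C_A^\flat=(\cO_{\mathbf C^\flat}\otimes_{\F_p}A)^\wedge_u[1/u]$. There is a morphism $\X_n\to\mathcal R_n$. A lift of $M$ to $\X_n$ is a continuous semilinear $G_K$-action on $M\otimes\mathbf C_A^\flat$ that commutes with $\varphi$ and extends the natural $G_{K_\infty}$-action \cite[Prop.~2.7.8, \S3.7]{EG23}.
\item[(F4)] The lattices in a finite projective $A(\!(u)\!)$-module form an ind-proper ind-algebraic space \cite{Dri}. In an \'etale $\varphi$-module, those of bounded height form a proper algebraic space \cite{PR}, \cite[\S5.4]{EG21}.
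\end{itemize}

\begin{lemma}\label{lem:ext}
Let $a$ be non-Steinberg.
\begin{enumerate}
\item $\X(a)$ is the closure of the set of all successive extensions as in (F2), split or not, with $t$ general.
\item Let $\rho'$ be a point of $\X(a^{(1)},\dots,a^{(n-1)})$, and let $\chi=\chi(a^{(n)},t_n)$ satisfy $\Ext^2(\chi,\rho')=0$. Then every extension of $\chi$ by $\rho'$ lies in $\X(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(\rho',\chi)$ varies over an irreducible variety on which $\Ext^2(\chi,\rho')$ vanishes, then a vector bundle over that variety parametrizes all the extensions \cite[Ch.~5]{EG23}. By induction, the set in (1) is the image of an irreducible variety. Its closure contains the component $\X(a)$ by (F2), and so equals it. For (2), apply the same construction to an irreducible component of a smooth chart through $(\rho',\chi)$. The general member of the resulting family is as in (1).
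\end{proof}

\section{Breuil--Kisin modules of bounded type}\label{sec:BK}

Until Section~\ref{sec:unb}, $a$ is a bounded type. The definitions also make sense in rank one.

\subsection{Moduli stacks}
Put $\psi_j(b)=u^{a_j}\varphi(b)u^{-a_j}$, where $u^{a_j}$ is diagonal. Thus
\begin{equation}\label{eq:psi}
\psi_j(u^eE_{kl})=u^{pe+a_{j,k}-a_{j,l}}E_{kl}.
\end{equation}
If the Frobenius matrices are written as $g_ju^{a_j}$, a change of bases acts by
\begin{equation}\label{eq:bc}
g_j\longmapsto g_j'=b_j\,g_j\,\psi_j(b_{j-1})^{-1}.
\end{equation}
Let $I\subset\GL_n(A[\![u]\!])$ be the preimage of $B$, and let $L_m$ be the kernel of reduction modulo $u^m$. Since $h_j\le p$, we have $\psi_j(I)\subset\GL_n(A[\![u]\!])$, and $\psi_j(L_m)\subset L_{m+1}$ for $m\ge2$.

\begin{defn}
The stack $\Y_a$ classifies \'etale $\varphi$-modules with lattices $\M_j\subset M_j$ and full flags in $\M_j/u\M_j$, subject to the following condition. Call a basis $e_1,\dots,e_n$ of $\M_j$ adapted if the flag consists of the spans of $e_i,\dots,e_n$. Then, locally in adapted bases, the Frobenius matrices are $g_ju^{a_j}$ with $g_j\in\GL_n(A[\![u]\!])$.
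\end{defn}

The condition is closed and does not depend on the adapted bases. Hence $\Y_a\to\mathcal R_n$ is representable and proper, by (F4).

\begin{lemma}\label{lem:trunc}
$\Y_a$ is the quotient of the variety of tuples $(g_j\bmod u^2)$ by $(I/L_2)^{\J}$, acting through \eqref{eq:bc}. It is smooth and irreducible of dimension $f\binom n2$.
\end{lemma}
\begin{proof}
We argue as in \cite{PR}. Given $g$ and $y\in L_2^{\J}$, the map $b\mapsto(y_jg_j\psi_j(b_{j-1})g_j^{-1})_j$ is a contraction of $L_2^{\J}$, so it has a unique fixed point. Thus $L_2^{\J}$ acts simply transitively on each congruence class modulo $u^2$.
\end{proof}

For $b\in I$, the matrix $\overline{\psi_j(b)}$ is upper triangular with diagonal $d(\bar b)$. Therefore
\[
x_i=\textstyle\prod_j\Delta_i(\bar g_j)\qquad(1\le i\le n)
\]
are functions on $\Y_a$. We set $x_0=1$.

\subsection{Base changes}
\begin{lemma}\label{lem:poles}
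Suppose that \eqref{eq:bc} holds with $g_j,g_j'\in\GL_n(A[\![u]\!])$ and $b_j\in\GL_n(A(\!(u)\!))$. Then each $b_j$ has at most a simple pole, with strictly lower triangular residue. If $a$ faces neither (O1) nor (O2), then $b_j\in I$ for all $j$.
\end{lemma}
\begin{proof}
Let $m_j\ge0$ be the order of the pole of $b_j$. It is also the order of the pole of $\psi_j(b_{j-1})=g_j'^{-1}b_jg_j$. By \eqref{eq:psi}, $m_j\ge pm_{j-1}-h_j$, so $\max m_j\le p/(p-1)<2$. The same formula now gives two implications.
\begin{enumerate}
\item If $m_{j-1}=1$, the residue of $b_{j-1}$ involves only those $E_{kl}$ with $a_{j,k}-a_{j,l}\ge p-1$. Moreover, either $h_j=p$, or $h_j=p-1$ and $m_j=1$.
\item If $m_j=1$, some term $u^eE_{kl}$ of $b_{j-1}$ has $pe+a_{j,k}-a_{j,l}=-1$, where $e\in\{0,-1\}$. So either $a_j$ has a gap $1$, or $h_j=p-1$ and $m_{j-1}=1$.
\end{enumerate}
Suppose that there is a pole and (O1) fails. Going backwards with (2), we find $j$ such that $m_j=1$ and $a_j$ has a gap $1$. Going forwards from there with (1) gives (O2).

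If there is no pole, integrality of $\psi_j(b_{j-1})$ makes $\bar b_{j-1}$ lower triangular. All of this applies equally to the inverses $b_j^{-1}$.
\end{proof}

\subsection{The stack as a quotient of a scheme}
Let $\pi_j^c(X)=\sum X_{kl}E_{kl}$, summed over the pairs with $a_{j,l}-a_{j,k}=c$.

\begin{prop}\label{prop:quot}
If $a$ faces neither (O1) nor (O2), then some $P_j$ is empty, and $(g_j)\mapsto(g_ju^{a_j})$ induces an isomorphism $\cF_n\cong\Y_a$.
\end{prop}
\begin{proof}
Suppose that no $P_j$ is empty. Then all $h_j\ge p-1$, and some $h_j$ equals $p$ because (O1) fails. That $a_j$ has a gap $1$, and the next index with $h=p$, possibly $j+f$, gives (O2). So some $\pi_j^{p-1}$ vanishes.

We work modulo $u^2$, using Lemma~\ref{lem:trunc}. We have
\[
\psi_j(1+uX)=(1+\pi_j^pX)(1+u\,\pi_j^{p-1}X).
\]
Hence $(1+uX_j)_j$ carries $((1+uZ_j)\bar g_j)_j$ to a tuple of constant matrices exactly when
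\begin{equation}\label{eq:str}
X_j+Z_j=\bar g_j\,\pi_j^{p-1}(X_{j-1})\,\bar g_j^{-1}\quad\text{for all }j.
\end{equation}
That tuple is then $(\bar g_j(1-\pi_j^pX_{j-1}))_j$. Since some $\pi_j^{p-1}$ vanishes, \eqref{eq:str} has a unique solution. Thus $(L_1/L_2)^{\J}$ acts freely with quotient $\GL_n^{\J}$, and $\Y_a=[\GL_n^{\J}/B^{\J}]$ for the induced action.

It remains to compute this action. For constant $g$ and $b\in B^{\J}$,
\[
b_jg_j\psi_j(b_{j-1})^{-1}=(1+uZ_j)\,b_jg_jd(b_{j-1})^{-1},
\]
where $Z_j=0$ unless $a_j$ has a gap $1$. It suffices to show that the solution of \eqref{eq:str} has $X_{j-1}=0$ whenever $h_j=p$. Take the largest $i<j$ with $h_i\ne p-1$. Since (O2) fails, none of $a_i,\dots,a_{j-1}$ has a gap $1$. Hence $Z_i=\dots=Z_{j-1}=0$ and $\pi_i^{p-1}=0$, which gives $X_i=\dots=X_{j-1}=0$.
\end{proof}

\section{Passage to the Emerton--Gee stack}\label{sec:pass}

\subsection{Galois actions}
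We view $u$ as the element $(p^{1/p^m})_m$ of $\mathbf C^\flat$. Let $\zeta\in\mathbf C^\flat$ be a compatible system of primitive $p$-power roots of unity. Put $\varpi=\zeta-1$, and write $\tau(u)=\zeta^{z(\tau)}u$ for $\tau\in G_K$.

The element $\varpi^{p-1}/u^p$ is a unit whose residue is fixed by $G_{\Q_p}$. So we can fix $\gamma\in\F_p^\times$ and $e_0\in\Z[1/p]\cap(0,1]$ with $\varpi^{p-1}/u^p\equiv\gamma\pmod{u^{e_0}}$. For a point of $\Y_a\times_{\mathcal R_n}\X_n$ with values in $A$, let $C_j(\tau)$ be the matrix of $\tau$ in an adapted basis of $\M_j$.

\begin{defn}
Let $\W_a\subset\Y_a\times_{\mathcal R_n}\X_n$ be the substack on which there are $N_j\in M_n(A)$ with
\begin{equation}\label{eq:cong}
C_j(\tau)\equiv1+z(\tau)\varpi N_j\pmod{\varpi u^{e_0}}\quad\text{for all }\tau\in G_K.
\end{equation}
Let $q:\W_a\to\X_n$ be the projection.
\end{defn}

The matrix $N_j$ is determined by any one $\tau$ with $p\nmid z(\tau)$, and a change of basis conjugates it by $\bar b_j$. The quotient of $\mathbf C_A^\flat$ by the integral multiples of $\varpi u^{e_0}$ is a free $A$-module compatible with base change. So \eqref{eq:cong} is a closed condition, and $q$ is representable and proper. Write $\cZ_a$ for its reduced image.

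\begin{lemma}\label{lem:sen}
$\W_a$ is the stack of objects of $\Y_a$ together with matrices $N_j$ such that
\begin{equation}\label{eq:sen}
N_j=\bar g_j\bigl(\gamma\,\pi_j^p(N_{j-1})-\diag(a_j)\bigr)\bar g_j^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
We use successive approximation, as for the canonical actions of \cite{CL} and \cite[\S4.5]{EG23}. Commutation with $\varphi$ reads
\begin{equation}\label{eq:comm}
C_j(\tau)=g_j\,\psi_j(C_{j-1}(\tau))\,\zeta^{-z(\tau)a_j}\,\tau(g_j)^{-1}.
\end{equation}
We have $\tau(g_j)\equiv g_j\pmod{\varpi u}$, and $\psi_j$ takes multiples of $\varpi u^e$ to multiples of $\varpi u^{pe}$. So if $C_{j-1}$ satisfies \eqref{eq:cong}, then the right side of \eqref{eq:comm} satisfies \eqref{eq:cong} for the matrix on the right of \eqref{eq:sen}. Hence \eqref{eq:sen} is necessary.

Conversely, assume \eqref{eq:sen}. Then \eqref{eq:comm} defines a contraction on the tuples satisfying \eqref{eq:cong}, so it has a unique solution $C(\tau)$. The convergence is uniform, so $C$ is continuous in $\tau$. Uniqueness gives $C(\tau)=1$ on $G_{K_\infty}$. It also gives $C(\tau\tau')=C(\tau)\tau(C(\tau'))$, because $z(\tau\tau')\varpi\equiv z(\tau)\varpi+z(\tau')\tau(\varpi)\pmod{\varpi^2}$. Now apply (F3).
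\end{proof}

\begin{prop}\label{prop:W}
\begin{enumerate}
\item If (O3) fails, then $\W_a=\Y_a$.
\item If (O3) holds, then $\W_a$ has pure dimension $f\binom n2$. It is integral for $n\ge3$. For $n=2$ it has two distinct components that meet.
\item If (O1) and (O2) fail, then $q$ is a closed immersion.
\end{enumerate}
\end{prop}
\begin{proof}
In (1) some $\pi_j^p$ vanishes, so \eqref{eq:sen} has a unique solution. In (3) the proper map $q$ is a monomorphism, by Lemma~\ref{lem:poles}.

For (2), let $\nu_j$ be the $(1,n)$ entry of $N_j$. Let $v$ be the first row of $\bar g_j$ and $v'$ the last column of $\bar g_j^{-1}$, so that $\sum v_iv_i'=0$. Then \eqref{eq:sen} reduces to $\nu_j=\delta_j\nu_{j-1}-\beta_j$, where
\[
\delta_j=\gamma v_1v_n',\qquad\beta_j=\textstyle\sum_{1<i<n}(a_{j,i}-a_{j,1})v_iv_i'.
\]
Eliminating all the $\nu_j$ except $\nu_0$ leaves one equation:
\[
(1-\delta)\nu_0=\beta,\qquad\delta=\textstyle\prod_j\delta_j,\qquad\beta=-\beta_0-\delta_0\beta_{-1}-\delta_0\delta_{-1}\beta_{-2}-\cdots,
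\]
with $f$ terms in the sum. For $n=2$ we have $\beta=0$, and the claim follows.

Let $n\ge3$. The map $\bar g_0\mapsto(v,v')$ is a fibration over the orthogonal pairs of nonzero vectors. Where $\delta=1$, we may vary $v_2$ and $v_2'$ freely by adjusting $v_n$, and this does not change $\delta_0$. So $\beta$ vanishes on no component of $\{\delta=1\}$, and the hypersurface is integral.
\end{proof}

\subsection{Identifying the component}
\begin{lemma}\label{lem:tri}
At a point of $\W_a$ with $x_i\ne0$, there are adapted bases in which all $g_j$ and $C_j(\tau)$ are block upper triangular, with blocks of sizes $i$ and $n-i$. If no $x_i$ vanishes, they can be made upper triangular, and the diagonal characters are then $\chi(a^{(i)},x_i/x_{i-1})$.
\end{lemma}
\begin{proof}
Consider the summands of $\M_{j-1}$ spanned by the columns of $\binom{1}{Z}$, where $Z$ is an $(n-i)\times i$ matrix over $\F[\![u]\!]$. The saturation of the image under $\varphi$ is spanned by $g_j\binom1{Z'}$, where each entry of $Z'$ is a positive power of $u$ times the corresponding entry of $\varphi(Z)$. Since $\Delta_i(\bar g_j)\ne0$, this summand has the same form, and the induced map on $Z$ is a contraction.

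The fixed point gives a lower unipotent change of bases that makes the $g_j$ block upper triangular. Then so are the $N_j$, by \eqref{eq:sen}, and so are the $C_j(\tau)$, by their construction. The last assertion follows by iteration.
\end{proof}

\begin{prop}\label{prop:image}
If $a$ is non-Steinberg, then $\W_a$ is integral and $\cZ_a=\X(a)$. In every case $\cZ_a$ is a union of components of $\X_{n,\mathrm{red}}$.
\end{prop}
\begin{proof}
The only bounded Steinberg case is $n=2$ with (O3), and it is covered by parts (2) and (3) of Proposition~\ref{prop:W}. Otherwise $\W_a$ is integral by the same proposition. Let $\W^\circ$ be the dense open locus on which $t=(x_i/x_{i-1})_i$ is defined and general. By Lemmas~\ref{lem:tri} and~\ref{lem:ext}, $q(\W^\circ)\subset\X(a)$.

Take two points of $\W^\circ$ with the same $t$ over the same representation. They give the same full flag of that representation, since its characters are distinct. So the matrices $b_j$ relating their triangularizing bases are upper triangular. By Lemma~\ref{lem:poles} these matrices and their inverses have no poles, so the two points agree. Thus $q|_{\W^\circ}$ has finite fibres, and $\dim\cZ_a=\dim\X(a)$.
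\end{proof}

\section{Singular components}\label{sec:sing}

\subsection{Fixed points of involutions}
Let $K'/K$ be the unramified quadratic extension. The next lemma is an instance of the smoothness of fixed point stacks under linearly reductive groups \cite{Rom}.

\begin{lemma}\label{lem:fix}
Let $\iota$ be either the direct sum $\X_m\times\X_{n-m}\to\X_n$ or the induction $\X_{K',n/2}\to\X_n$. If $\cZ$ is a smooth component of $\X_{n,\mathrm{red}}$, then $\iota^{-1}(\cZ)$ is a smooth algebraic stack. In particular, any union of components of the reduced source that maps into $\cZ$ is smooth.
\end{lemma}
\begin{proof}
Let $\eta$ be the trivial character in the first case and the unramified quadratic character in the second. The source of $\iota$ is open and closed in the stack of pairs $(M,s)$, where $s:M\cong M\otimes\eta$ and $s^2=1$. So $\iota^{-1}(\cZ)$ is algebraic of finite type, by (F1). Twisting by $\eta$ preserves $\cZ$, because unramified twists form a connected group.

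Consider a pair $(M,s)$ over an Artinian local ring, and a small extension of that ring. The isomorphism classes of lifts of $M$ in $\cZ$ form a nonempty affine space, on which $s$ induces an affine involution. This has a fixed point because $p\ne2$. Hence $s$ lifts to some $s'$ on some lift of $M$. If $s'^2=1+y$, then $s'(1-y/2)$ is a lift of $s$ with square $1$. This proves smoothness. Finally, a union of components as in the statement is a union of connected components of $\iota^{-1}(\cZ)$.
\end{proof}

\subsection{The three obstructions}
For $p>3$, the first two cases of the next lemma are contained in \cite{KS}. We give a proof valid for all odd $p$.

\begin{lemma}\label{lem:rank2}
If $n=2$ and $a$ faces an obstruction, then $\cZ_a$ is not smooth.
\end{lemma}
\begin{proof}
For (O3), use parts (2) and (3) of Proposition~\ref{prop:W}. In the other cases $\W_a=\Y_a$, and we choose $g$ and $b$ as follows.
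\begin{itemize}
\item For (O1), take $g_j=1$ and $b_j=1+u^{-1}E_{21}$ for all $j$.
\item For (O2), renumber so that $(h_0,\dots,h_m)=(1,p-1,\dots,p-1,p)$, with $m<f$. Take $g_0=g_m=E_{12}+E_{21}$, take $b_j=1+u^{-1}E_{21}$ for $0\le j<m$, and take $b_{f-1}=1+E_{12}$. All other $g_j$ and $b_j$ are $1$.
\end{itemize}
The representation $\rho=q(g)$ is a sum of two characters. By \eqref{eq:psi}, the matrices $g_j'$ of \eqref{eq:bc} lie in $\GL_2(\F[\![u]\!])$.

In the original bases, $C_j(\tau)=\diag(\zeta^{z(\tau)\alpha_1},\zeta^{z(\tau)\alpha_2})$, where $\alpha\in\Z_p^2$ lifts the diagonal matrix $N_j$. Where $b_j$ has a pole, $\alpha_2-\alpha_1\equiv1\pmod p$, so the off-diagonal entries of $b_jC_j(\tau)\tau(b_j)^{-1}$ are divisible by $\varpi^p/u$. Thus \eqref{eq:cong} holds in the new bases, and $q(g')=\rho$.

Now deform $g_0'$ to $(1+\epsilon E_{12})g_0'$, with $\epsilon^2=0$. In the original bases this multiplies the $0$th Frobenius matrix on the left by
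\[
1+\epsilon\,b_0^{-1}E_{12}b_0=1+\epsilon\bigl(E_{12}+u^{-1}(E_{11}-E_{22})-u^{-2}E_{21}\bigr).
\]
The tangent space of $\cZ_a$ at $\rho$ is stable under the automorphism $(1,-1)$ of $\rho$. It therefore contains the diagonal part of this deformation.

If $\cZ_a$ were smooth, its preimage in $\X_1\times\X_1$ would be reduced, by Lemma~\ref{lem:fix}. The diagonal part would then consist of unramified twists. So the tuple $(u^{-1},0,\dots,0)$ would agree, up to constants, with some $(y_j-\varphi(y_{j-1}))_j$. But such a tuple is either integral or has a pole of order at least $p$.
\end{proof}

\begin{prop}\label{prop:sing}
If $a$ is non-Steinberg and faces an obstruction, then $\X(a)$ is not smooth.
\end{prop}
\begin{proof}
Suppose that $\X(a)$ is smooth. Form a type $a'$ by selecting the same number of entries from each $a_j$, and let $a''$ consist of the remaining entries. Direct sum maps $\W_{a'}\times\W_{a''}$ to $\W_a$. By Proposition~\ref{prop:image} and Lemma~\ref{lem:fix}, $\cZ_{a'}$ is smooth. By Lemma~\ref{lem:rank2}, it is enough to select an obstructed $a'$ of rank two.

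For (O1) and (O3), select the first and last entries everywhere. For (O2) we have $m\le f$. If $m<f$, select the gap $1$ at $j$, and the first and last entries elsewhere. If $m=f$, then $h_j=p$ and all other $h$'s equal $p-1$. If in addition the gap $1$ is the first or last gap of $a_j$, then $P_j\ne\emptyset$, and we can select an $a'$ facing (O1).

There remains the case $m=f$ with the gap $1$ in the interior of $a_j$. Selecting four entries, we reduce to $n=4$ with the gap $1$ in the middle. Define a rank two type $a'$ for $K'$, indexed by $\Z/2f\Z$, by taking the outer pair at $j+1,\dots,j+f$ and the middle pair at $j+f+1,\dots,j+2f$. It faces (O2).

Let $(\M',N')$ be a point of $\W_{a'}$, with representation $\rho'$. The lattices $\M'_i\oplus\M'_{i+f}$ and the matrices $N'_i\oplus N'_{i+f}$ define a point of $\W_a$, with representation $\rho$ say. By the uniqueness in Lemma~\ref{lem:sen}, $\rho'$ is a summand of $\rho|_{G_{K'}}$. The resulting map $\operatorname{Ind}\rho'\to\rho$ is an isomorphism, because it is one on $\varphi$-modules. So induction maps $\cZ_{a'}$ into $\X(a)$, contradicting Lemmas~\ref{lem:fix} and~\ref{lem:rank2}.
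\end{proof}

\section{Global functions}\label{sec:fun}

In this section $a$ is bounded and non-Steinberg. After a twist, $a_{j,1}=0$ for all $j$. Pullback along $q$ makes $\cO(\X(a))$ a subring of $\cO(\W_a)$. So is $\cH$, since diagonal $g_j$ realize all nonzero values of the $x_i$.

\subsection{An upper bound}
The inclusion in $\cH$ below is a case of the embedding of \cite{Lee}.

\begin{prop}\label{prop:upper}
Every $F\in\cO(\X(a))$ is a linear combination of the $x_\mu$ with $\mu$ not forbidden.
\end{prop}
\begin{proof}
The value of $F$ at $\bigoplus\chi(a^{(i)},x_i/x_{i-1})$ is a Laurent polynomial $G(x)$. By (F1) and Lemma~\ref{lem:tri}, $F=G(x)$ wherever no $x_i$ vanishes.

For $i<n$, there are points of $\W_a$ at which $x_i=0$ and the other $x$'s take arbitrary nonzero values. Indeed, let $g_0$ be diagonal except for an antidiagonal block in position $(i,i+1)$, and let the other $g_j$ be $1$. If $n=2$ then $\W_a=\Y_a$, and if $n\ge3$ then $N_j=-g_j\diag(a_j)g_j^{-1}$ solves \eqref{eq:sen}. Clearing denominators and evaluating at these points shows that $G$ involves no negative power of $x_i$. So $F=\sum c_\mu x_\mu$ lies in $\cH$.

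Let $\mu$ be forbidden, with pairs $(k_j,l_j)\in P_j$. Choose permutations $w_j$ fixing $\mu$, with $w_0=1$, $w_j(k_0)=k_j$ and $w_j(l_0)=l_j$. The sum over $i$ of the characters $\chi((a_{j,w_j(i)})_j,t_i)$ comes from a point of $\W_a$ with monomial $g_j$. At this point $x_{\mu'}$ equals $t^{\mu'}$ if all $w_j$ fix $\mu'$, and equals $0$ otherwise. So the value of $F$ is a Laurent polynomial in $t$ with non-increasing exponents, in which $t^\mu$ has coefficient $c_\mu$.

The summands $k_0$ and $l_0$ have the same class, since $[(p-1,\dots,p-1)]=0$. So this polynomial is symmetric in $t_{k_0}$ and $t_{l_0}$. Exchanging these two entries of $\mu$ gives a tuple that is not non-increasing. Hence $c_\mu=0$.
\end{proof}

\subsection{Descent of lattices}
Fix a smooth chart $S=\Spec A\to\X(a)$ and a closed point $s\in S$. Let $M$ be the $\varphi$-module over $A$, and let $\W_S\to S$ be the pullback of $q$. A function or lattice over $\W_S$ \emph{descends} if it is pulled back from $S$, after shrinking $S$ around $s$. Both $S$ and $\W_S$ are reduced, and $\W_S\to S$ is surjective. So identities can be checked at points, and a function that descends at every $s$ lies in $\cO(\X(a))$. The unit $x_n$ descends, since it is the parameter of the determinant.

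For $w\in\Z$, consider the lattice over $\W_S$
\[
\Lambda_j^w=\{v\in M_{j-1}:\varphi(v)\in u^w\M_j\}.
\]
It is spanned by the vectors $u^me_i$ whose \emph{weight} $pm+a_{j,i}$ is at least $w$. If $h_j<p$, then $\Lambda_j^0=\M_{j-1}$.

Let $S^w$ be the scheme-theoretic image of $\W_S$ in the space of lattices of $M_{j-1}$, under $\Lambda_j^w$. It is proper and surjective over $S$. If the fibre $S^w_s$ is one reduced point, then $S^w\to S$ is a closed immersion near $s$, hence an isomorphism there, and $\Lambda_j^w$ descends. All lattices in $S_s^w$ have the same volume, because \eqref{eq:bc} forces each $\det b_j$ to have valuation $0$.

\begin{lemma}\label{lem:desc}
Let $w\in\{-1,0,1\}$. If at most one entry of $a_j$ is congruent to $w$ modulo $p$, then $\Lambda_j^w$ or $\Lambda_j^{w+1}$ descends. If no entry is, the two lattices are equal.
\end{lemma}
\begin{proof}
The number of such entries is the rank of $\Lambda_j^w/\Lambda_j^{w+1}$. Choose a multiple $N$ of $f$ with $R=p^{N-1}>3$. Put $\Phi=\varphi^N$ and $H=p(R-1)/(p-1)$.

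For $-1\le w\le2$, the lattice $\Lambda=\Lambda_j^w$ lies between $u\M_{j-1}$ and $u^{-1}\M_{j-1}$, and $u^{w+p-1}\M_j\subset\varphi^*\Lambda\subset u^w\M_j$. Applying $\varphi$ another $N-1$ times gives
\[
u^{(w+p-1)R+H+1}\Lambda\subset\Phi^*\Lambda\subset u^{wR-1}\Lambda.
\]
These conditions are closed, so they hold on $S^w$.

Let $(\Lambda',\Lambda)$ be the universal pair on $S^{w+1}\times_SS^w$, and let $m$ be minimal with $\Lambda'\subset u^{-m}\Lambda$. The corresponding minimum for $(\Phi^*\Lambda',\Phi^*\Lambda)$ is $pRm$, so the displayed inclusions give
\[
pRm\le(p-2)R+H+2+m.
\]
If $m\ge1$, then $2R\le H+3\le\frac32(R+1)$, which is false. So $\Lambda'\subset\Lambda$.

In the fibre of $M_{j-1}$ at $s$, let $V$ be the smallest subspace such that $\Lambda'\subset V\otimes\cO$ on $S_s^{w+1}$. (This is finite-dimensional linear algebra between two fixed lattices.) Since $S_s^{w+1}\times S_s^w$ is a product over a field, $V\otimes\cO\subset\Lambda$ on $S_s^w$. The volumes of $\Lambda'$ and $\Lambda$ differ by at most one, so one of these two inclusions is an equality. The corresponding fibre is one reduced point.
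\end{proof}

\subsection{Traces of Frobenius}
The remaining arguments involve only $\varphi$-modules and lattices, so we may dualize them. Twist the dual by $(u^{h_j})_j$ and reverse the bases. This replaces $a_{j,i}$ by $h_j-a_{j,n+1-i}$ and $x_i$ by $x_{n-i}/x_n$. Where $h_j=p$, it exchanges the roles of $\Lambda_j^0$ and $\Lambda_j^1$.

Divide $\wedge^i\varphi:\wedge^iM_{j-1}\to\wedge^iM_j$ by $u^{a_{j,1}+\dots+a_{j,i}}$, and let $\Phi_i$ be the composite of $f$ consecutive such maps. It preserves $\wedge^i\M_{j-1}$. Modulo $u$ it kills every basis vector except $e_1\wedge\dots\wedge e_i$, whose diagonal coefficient is $x_i$.

\begin{lemma}\label{lem:tr1}
Suppose that $\Lambda_j^0$ descends. Then $x_1$ descends. If moreover $h_j<p$, or $\Lambda_j^1$ descends, then every $x_i$ descends.
\end{lemma}
\begin{proof}
Suppose that a lattice $\mathfrak N$ satisfies $\Phi_i(\mathfrak N)\subset\wedge^i\M_{j-1}\subset\mathfrak N$. On $\mathfrak N/u$ the map $\Phi_i$ factors through $\wedge^i\M_{j-1}/u$, so its trace is $x_i$. It suffices to find such an $\mathfrak N$ that descends.

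If $h_j<p$, take $\wedge^i\Lambda_j^0$. If $h_j=p$, take $\Lambda_j^0\wedge(\wedge^{i-1}\Lambda_j^1)$. It contains $\wedge^i\M_{j-1}$, and it has a basis of wedges of total weight at least $a_{j,2}+\dots+a_{j,i}$, as required.
\end{proof}

Let $n\ge3$. An index with $P_j\neq\emptyset$ has one of four \emph{kinds}:
\[
\mathsf S:P_j=\{(1,n)\},\quad\mathsf L:P_j=\{(2,n)\},\quad\mathsf R:P_j=\{(1,n-1)\},
\]
or $\mathsf{LR}:P_j=\{(2,n),(1,n-1)\}$. In kind $\mathsf S$ we have $h_j=p-1$, and in the others $h_j=p$. Duality exchanges $\mathsf L$ and $\mathsf R$.

\begin{lemma}\label{lem:tr2}
Suppose that $\Lambda_j^0$ descends and that some $j'\ne j$ has kind $\mathsf S$ or $\mathsf R$. Then every element of $x_1\cH$ descends.
\end{lemma}
\begin{proof}
We may assume that some $x_i$ does not descend. Write $\Lambda^w=\Lambda_{j'}^w$ and $\M=\M_{j'-1}$. In kind $\mathsf R$, the lattice $\Lambda^1=\Lambda^2$ descends by Lemma~\ref{lem:desc}. So in both kinds $\Lambda^0$ does not descend, by Lemma~\ref{lem:tr1}. Lemma~\ref{lem:desc} now shows that $\Lambda^{-1}$ and $\Lambda^1$ both descend.

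Shrink $S$ and choose free $A$-modules $E$ and $D$ with
\[
\Lambda^{-1}=E[\![u]\!]\oplus D[\![u]\!],\qquad\Lambda^1=uE[\![u]\!]\oplus D[\![u]\!].
\]
At each point of $\W_S$ we have $\M=\Lambda^1+\ell$ for a line $\ell\subset E$. There is an adapted basis with $e_1\in\ell$, with $e_2,\dots,e_r\in D$, and with the remaining vectors in $uE$. Here $r=n-1$ in kind $\mathsf S$ and $r=n-2$ in kind $\mathsf R$. In kind $\mathsf R$, the function $x_{n-1}$ descends by the dual of Lemma~\ref{lem:tr1}. So $x_i$ descends for all $i>r$.

Let $i\le r$. Define an $A$-linear endomorphism of $E\otimes\wedge^{i-1}D$ by applying $\Phi_i$ and taking the constant term of the $E\otimes\wedge^{i-1}D$ component. At each point it preserves $\ell\otimes\wedge^{i-1}D$, and its trace on that subspace is $x_i$. Its partial trace $T_i\in\End_A(E)$ therefore acts on $\ell$ by $x_i$.

Next, write $j'=j+m$ with $0<m<f$. Define $T_0\in\End_A(E)$ as the composite
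\[
E\longrightarrow\Lambda_j^0/u\Lambda_j^0\xrightarrow{\ \varphi^m\ }\Lambda^{-1}/\Lambda^1=E.
\]
The first arrow applies $\varphi^{f-m}$ and takes the constant term in a basis of $\Lambda_j^0$ over $A[\![u]\!]$. Since $\varphi^m(\Lambda_j^0)\subset\M$, at each point $T_0$ has image in $\ell$, and it acts on $\ell$ by $x_1$. Consequently
\[
x_1\prod_{i\le r}x_i^{m_i}=\operatorname{tr}\Bigl(T_0\prod_{1\le i\le r}T_i^{m_i}\Bigr)\in A\qquad\text{for all }m_i\ge0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
If $\mu$ is not forbidden, then $x_\mu\in\cO(\X(a))$.
\end{prop}
\begin{proof}
Suppose first that some $P_j$ is empty. No entry of $a_j$ is congruent to $-1$, and if $h_j=p$ then none is congruent to $1$. Lemmas~\ref{lem:desc} and~\ref{lem:tr1} show that every $x_i$ descends.

So assume that no $P_j$ is empty. We may also assume $\mu_1>\mu_n$, since $x_n^{\pm1}$ descends. As $\mu$ is not forbidden, some $P_j$ has no pair on which $\mu$ takes the values $(\mu_1,\mu_n)$. Then $n\ge3$, and one of the following holds.
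\begin{enumerate}
\item Some index has kind $\mathsf L$, and $x_1\mid x_\mu$.
\item Some index has kind $\mathsf R$, and $x_{n-1}\mid x_\mu$.
\item Some index has kind $\mathsf{LR}$, and $x_1x_{n-1}\mid x_\mu$.
\end{enumerate}

In case (1), $\Lambda_j^0=\Lambda_j^{-1}$ descends at an index $j$ of kind $\mathsf L$. If some index has kind $\mathsf S$ or $\mathsf R$, apply Lemma~\ref{lem:tr2}. Otherwise $(2,n)$ lies in every $P_{j'}$, so $\mu_2=\mu_n$. Then $x_\mu$ is a monomial in $x_1$ and $x_n^{\pm1}$, and Lemma~\ref{lem:tr1} applies. Case (2) is dual.

In case (3) we may now assume that every index has kind $\mathsf S$ or $\mathsf{LR}$. Kind $\mathsf S$ occurs, since $\mu_2>\mu_n$ and $\mu$ is not forbidden. Choose $j$ of kind $\mathsf{LR}$ with $j+1$ of kind $\mathsf S$. If $\Lambda_{j+1}^0$ descends, we are done by Lemma~\ref{lem:tr1}. Otherwise $\mathfrak L=\Lambda_{j+1}^{-1}$ descends, by Lemma~\ref{lem:desc}.

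Fix a point of $\W_S$ above $s$. Let $V^w\subset\M_j/u\M_j$ be spanned by the columns $i$ of $\bar g_j$ with $a_{j,i}\equiv w\pmod p$. As $V^{-1}\cap V^0=0$, there is $w\in\{0,1\}$ such that the line $u\mathfrak L/u\M_j$ does not lie in $V^{w-1}$. Suppose that $\varphi(v)\in u^w\mathfrak L$. Then $v\in\Lambda_j^{w-1}$, and the reduction of $u^{1-w}\varphi(v)$ lies both in $V^{w-1}$ and in that line. Hence $v\in\Lambda_j^w$.

The closed condition $\varphi(\Lambda)\subset u^w\mathfrak L$ holds on $S^w$. So on $S_s^w$ the universal lattice is contained in a constant lattice of the same volume, and $\Lambda_j^w$ descends. Lemma~\ref{lem:tr2} or its dual, with $j'=j+1$, finishes the proof.
\end{proof}

\section{Unbounded weights}\label{sec:unb}

In this section $\sigma$ is arbitrary, and we are given an isomorphism $\X(\sigma)\cong\cF_n$. We show that $\sigma$ is non-Steinberg and bounded.

The products $\prod_j\Delta_i(g_j)$ are $n$ algebraically independent functions on $\cF_n$. By (F1) and (F2), a function on a component of rank $m$ is generically a function of $t$. So there are at most $m$ independent functions, and fewer in the Steinberg case. Hence $\sigma$ is non-Steinberg. The same count applies to products of components. We may now assume $n\ge3$.

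\subsection{Torus fixed points}
An object of $\cF_n$ consists of rank $n$ bundles $V_j$ with full flags, together with isomorphisms $\operatorname{gr}V_{j-1}\cong V_j$. For a torus $S$ and a stack $\cZ$, let $\cZ^S$ be the stack of objects of $\cZ$ with an action of $S$. In both $\cF_n$ and $\X_n$, such an action is a grading by the characters of $S$. A connected component of $\cF_n^S$ records which steps of each flag belong to which graded piece. It is a product of stacks $\cF_m$, one for each piece.

For $w\in S_n^{\J}$, the \emph{family $w$} consists of the points of $\cF_n$ with automorphism group $T$ that are sums of $n$ objects of rank one, the $i$th occupying position $w_j(i)$ in the $j$th flag. It is connected. Every point whose automorphism group is a torus of rank $n$ lies in such a family, since the torus acts faithfully on $V_0$.

Let $\alpha_{kl}$ denote the roots of $T$. The quotient presentation shows that the nonzero weights of the tangent space along the family $w$ are roots, and that $\alpha_{kl}$ has multiplicity $\#\{j:w_j(k)<w_j(l)\}$.

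\begin{lemma}\label{lem:fam}
After composing the isomorphism with duality on $\cF_n$ if necessary, the following hold.
\begin{enumerate}
\item The representations in the family $w$ are sums of characters with classes $c_1(w),\dots,c_n(w)$, where $c_i(1)=[a^{(i)}]$. The class $c_i(w)$ depends only on $(w_j(i))_j$, and $\sum_ic_i(w)$ is constant.
\item Let $\Sigma\subset\{1,\dots,n\}$, and let $S\subset T$ be the subtorus on which the coordinates in $\Sigma$ agree. The component of $\X(\sigma)^S$ containing the family $w$ is the product of a smooth non-Steinberg component $\cZ_{w,\Sigma}$ of rank $|\Sigma|$ with components of rank one.
\item Suppose that $w_j(k)<w_j(l)$ for all $j$. Obtain $w^{(j)}$ by exchanging $w_j(k)$ and $w_j(l)$ at the single index $j$. Then, up to order, the $f$ classes $c_k(w^{(j)})-c_k(w)$ are the $r_jp^{-j}$, where $(r_j)$ are the gaps of $\cZ_{w,\{k,l\}}$.
\end{enumerate}
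\end{lemma}
\begin{proof}
(1) The torus $T$ acts faithfully on a representation in the family $w$. So that representation is a sum of characters, with distinct $T$-weights $\xi_1,\dots,\xi_n$. The nonzero tangent weights are among the $\xi_k-\xi_l$. Comparing root systems, we can number the summands so that $\xi_k-\xi_l=\pm\alpha_{kl}$, with one sign for each $w$.

Exchanging $w_j(k)$ and $w_j(l)$ keeps us on the same component of the fixed stack of $\ker\alpha_{kl}$. On that component the weights of $\ker\alpha_{kl}$ are constant. Since $n\ge3$, the sign is unchanged, and so is $c_i$ for $i\ne k,l$. Such exchanges connect all the $w$, so by duality we can make every sign positive. They also show that $c_i(w)$ depends only on $(w_j(i))_j$. The sum of the classes is the class of the determinant, which is constant.

Finally, take $\bigoplus\chi(a^{(i)},t_i)$ with $t$ general, numbered in this order. By Lemma~\ref{lem:ext}, its tangent space contains $\alpha_{kl}$ with multiplicity $f$ for all $k<l$. So it lies in the family $w=1$.

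(2) This component is closed in $\X_{|\Sigma|}\times\X_1^{n-|\Sigma|}$ and is isomorphic to $\cF_{|\Sigma|}\times\cF_1^{n-|\Sigma|}$. It is thus smooth and irreducible of dimension $f\binom{|\Sigma|}2$, so it is a product of components. Counting functions as above shows that they are non-Steinberg.

(3) By Propositions~\ref{prop:sing}, \ref{prop:W}, \ref{prop:image} and~\ref{prop:quot}, the map $q$ identifies $\cF_2$ with $\cZ_{w,\{k,l\}}=\X(c,c+r)$. Its families of ordered sums of two characters are therefore indexed by the subsets $J\subset\J$. For the subset $J$, the first character has class $[c]+\sum_{j\in J}r_jp^{-j}$, and the negative root has multiplicity $|J|$ in the tangent space. Comparing multiplicities, $w$ corresponds to $J=\emptyset$, and the $f$ families $w^{(j)}$ correspond to the $f$ singletons.
\end{proof}

\subsection{Additivity of gaps}
For $k<l$, let $r_{kl}$ be the unique tuple in $[1,p]^{\J}$, other than $(p,\dots,p)$, with class $[a^{(l)}-a^{(k)}]$. By Lemma~\ref{lem:ext}, $\cZ_{1,\{k,l\}}$ has gaps $r_{kl}$, and $\cZ_{1,\{k,l,m\}}$ has gaps $r_{kl}$ and $r_{lm}$.

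\begin{lemma}\label{lem:add}
For $k<l<m$, every entry of $r_{kl}+r_{lm}$ is at most $p$.
\end{lemma}
\begin{proof}
Rename $k,l,m$ as $1,2,3$; the other summands will not move. Put $r=r_{12}$ and $s=r_{23}$.

\emph{The case $f\ge2$.} Call $ep^{-j}$, with $1\le e\le p-1$, a one-digit class with digit $e$ and place $j$. By uniqueness of base $p$ expansions, a sum of two one-digit classes has one digit only if their places agree and their digits sum to at most $p$.

Call a list of $f$ classes \emph{admissible} if, up to order, it is $(r_j'p^{-j})_j$ for the gaps $r'$ of a smooth non-Steinberg component of rank two. Its terms have one digit, an entry $r'_j=p$ giving digit $1$ at place $j-1$. By Proposition~\ref{prop:sing}, $(r'_{j-1},r'_j)\ne(1,p)$. So the terms are distinct, and if two share a place, then exactly one of them has digit $1$.

Start from $w=1$. Let $A_j$ be the change in $c_1$ on exchanging the summands $1,2$ at $j$, and let $B_j$ be the change in $c_2$ on exchanging $2,3$ at $j$. By Lemma~\ref{lem:fam}(3), $(A_j)$ and $(B_j)$ are the admissible lists of $r$ and $s$, in some order. By Lemma~\ref{lem:fam}(1), taking $w_j=(3,1,2)$ at one index raises $c_1$ by $A_j+B_j$, and taking $w_j=(2,3,1)$ lowers $c_3$ by $A_j+B_j$.

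Let $J\subset\J$. Exchange $2,3$ at the indices in $J$ and apply Lemma~\ref{lem:fam}(3) to the pair $1,2$; then do the same with the two pairs interchanged. We find that the lists
\[
(A_j+\mathbf 1_J(j)B_j)_j\qquad\text{and}\qquad(B_j+\mathbf 1_J(j)A_j)_j
\]
are admissible. In particular, $A_j$ and $B_j$ have the same place, and their digits sum to at most $p$.

Suppose that some entry of $r$ is $p$. Since not all entries are, two terms share a place: say $A_i$ with digit $1$ and $A_{i'}$ with digit at least $2$. The first list with $J=\{i\}$ forces $B_i$ to have digit $p-1$. Then $B_{i'}$ has digit $1$, and the second list with $J=\{i'\}$ forces $A_{i'}$ to have digit $p-1$. But now $A_i+B_i=A_{i'}+B_{i'}$, contradicting admissibility for $J=\J$. So no entry of $r$ is $p$, and by symmetry no entry of $s$ is $p$. Matching places gives $r_j+s_j\le p$.

\emph{The case $f=1$.} Smoothness gives $r,s\le p-2$. Suppose that $r+s>p$, so that $r,s\ge3$. Twist so that $\cZ_{1,\{1,2,3\}}=\X(0,r,r+s)$. Consider the bounded type $a'=(r-1,p,r+s)$, and the irreducible locus $\mathcal D=\{x_1=0\}$ in $\W_{a'}=\Y_{a'}$.

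A general point of $\mathcal D$ has $x_2\ne0$. By Lemma~\ref{lem:tri}, it gives an extension of some $\chi(r+s,t)$ by a representation $\rho'$ coming from a point of $\W_{(r-1,p)}$ with $x_1=0$. By Proposition~\ref{prop:quot}, the $\varphi$-module of $\rho'$ has a basis with $\varphi(e_1)\in\F^\times u^{r-1}e_2$ and $\varphi(e_2)\in\F^\times u^pe_1$. In the basis $e_1,u^{-1}e_2$ it has type $(0,r)$. It is irreducible, since $p+1\nmid r$. So $\rho'\in\X(0,r)$, and Lemma~\ref{lem:ext}(2) gives $q(\mathcal D)\subset\X(0,r,r+s)$.

An antidiagonal $g$ lies in $\mathcal D$. So $\X(0,r,r+s)$ contains a representation with a rank one summand of class $[p]$. Add the other $n-3$ characters, and let a torus act by scalars on each of these summands and on the remaining summand of rank two. The corresponding component of the fixed stack is a product of stacks $\cF_m$, so it meets one of the families $w$. For $f=1$ all these families have the same points. Hence $p$ is congruent to $0$, $r$ or $r+s$ modulo $p-1$. This is impossible, because $3\le r\le p-2$ and $p+1\le r+s\le2p-4$.
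\end{proof}

\begin{prop}\label{prop:bounded}
If $\X(\sigma)\cong\cF_n$, then $\sigma$ is non-Steinberg and bounded.
\end{prop}
\begin{proof}
Only boundedness for $n\ge3$ remains. By Lemma~\ref{lem:add}, the smooth component $\cZ_{1,\{k,l,m\}}$ has bounded type. By Proposition~\ref{prop:sing} it does not face (O3), so $r_{kl}+r_{lm}\ne(p,\dots,p)$. Hence $r_{km}=r_{kl}+r_{lm}$. The $r_{i,i+1}$ are the gaps of $\sigma$, so $(h_j)_j=r_{1n}$, whose entries are at most $p$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem A]
Proposition~\ref{prop:bounded} shows that (1) implies (2), and Proposition~\ref{prop:sing} shows that (2) implies (3). Assume (3). Then $\sigma$ is non-Steinberg, and Propositions~\ref{prop:quot}, \ref{prop:W} and~\ref{prop:image} give $\cF_n\cong\Y_a=\W_a\cong\X(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Combine Propositions~\ref{prop:upper} and~\ref{prop:lower}. If $\X(\sigma)$ is smooth, then some $P_j$ is empty by Propositions~\ref{prop:sing} and~\ref{prop:quot}, so no $\mu$ is forbidden.
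\end{proof}

\begin{remark}
For bounded non-Steinberg $\sigma$, Theorem B gives the whole of $\cH$ exactly when some $P_j$ is empty, or $n=3$ and both kinds $\mathsf L$ and $\mathsf R$ occur. In every other case $(1,0,\dots,0)$ or $(1,1,0,\dots,0)$ is forbidden.
\end{remark}

\begin{remark}
Take $n=3$, $f=2$, $a_0=(0,1,p)$ and $a_1=(0,1,p-1)$. Then $\mu$ is forbidden exactly when $\mu_1=\mu_2>\mu_3$, so
\[
\cO(\X(\sigma))=\F[x_3^{\pm1}]+x_1\F[x_1,x_2,x_3^{\pm1}].
\]
The ideal generated by the elements $x_1x_2^m$, $m\ge0$, is not finitely generated. So this ring is not noetherian.
\end{remark}

\begin{thebibliography}{GKKSW}
\bibitem[Bar]{Bar} R. Bartlett, \emph{On the irreducible components of some crystalline deformation rings}, Forum Math. Sigma 8 (2020); arXiv:1904.12548.
\bibitem[CL]{CL} X. Caruso and T. Liu, \emph{Some bounds for ramification of $p^n$-torsion semi-stable representations}, J. Algebra 325 (2011).
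\bibitem[Dri]{Dri} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in The Unity of Mathematics, Birkh\"auser, 2006.
\bibitem[EG21]{EG21} M. Emerton and T. Gee, \emph{``Scheme-theoretic images'' of morphisms of stacks}, Algebr. Geom. 8 (2021).
\bibitem[EG23]{EG23} M. Emerton and T. Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, 2023.
\bibitem[GKKSW]{GKKSW} A. Guzman, K. Kansal, I. Kountouridis, B. Savoie and X. Wang, \emph{Smoothness of components of the Emerton--Gee stack for $\GL_2$}, arXiv:2209.09439.
\bibitem[GLS]{GLS} T. Gee, T. Liu and D. Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. 27 (2014).
\bibitem[HJKLW]{HJKLW} E. O. Hjelle, L. Jaburi, R. Knak, Hao Lee and S. Wang, \emph{Functions on irreducible components of the Emerton--Gee stack}, arXiv:2306.00141.
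\bibitem[KS]{KS} K. Kansal and B. Savoie, \emph{Non-generic components of the Emerton--Gee stack for $\GL_2$}, arXiv:2407.07883.
\bibitem[Lee]{Lee} Heejong Lee, \emph{Spectral mod $p$ Satake isomorphism for $\GL_n$}, arXiv:2402.14011.
\bibitem[LLLM]{LLLM} D. Le, B. V. Le Hung, B. Levin and S. Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. 231 (2023).
\bibitem[LLMPQ]{LLMPQ} D. Le, B. V. Le Hung, S. Morra, C. Park and Z. Qian, \emph{Moduli of Fontaine--Laffaille representations and a mod-$p$ local-global compatibility result}, arXiv:2109.02720.
\bibitem[PR]{PR} G. Pappas and M. Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc. Math. J. 9 (2009).
\bibitem[Rom]{Rom} M. Romagny, \emph{Algebraicity and smoothness of fixed point stacks}, arXiv:2205.11114.
\end{thebibliography}

\end{document}
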